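\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\aH}{\widehat{\mathcal H}}
\newcommand{\Sh}{\mathscr P^{\bullet,m}_n}
\newcommand{\mt}{\mathfrak t}
\newcommand{\qq}{\mathtt q}
\newcommand{\ba}{\mathbf a}
\newcommand{\uQ}{\underline Q}

\begin{document}

\title[Tableau weights and semisimplicity]{Tableau weights and the semisimplicity of cyclotomic Hecke-Clifford superalgebras}
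\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shi and Wan that a cyclotomic Hecke-Clifford superalgebra with separate parameters is semisimple, with explicit simple modules indexed by multipartitions. For arbitrary parameters, we show that a weight in rank $n-1$ extends to rank $n$ at every zero of an explicit rational function. For separate parameters it follows that every standard tableau gives a weight, and this alone forces the Wedderburn decomposition. The action on the simple modules is read off at the end, so no relation has to be verified on them. The degenerate case has the same proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ariki and Koike \cite{AK} described the simple modules of generic cyclotomic Hecke algebras by means of standard tableaux, and Ariki \cite{Ar} found a polynomial in the parameters whose non-vanishing is equivalent to semisimplicity. On the super side, Olshanski's Hecke-Clifford superalgebra \cite{Ol} was studied in the generic case by Jones and Nazarov \cite{JN}, who introduced its affine version. The modular theory of the cyclotomic quotients $\cH_n=\cH^f_\Delta(n)$ is due to Brundan and Kleshchev \cite{BK}.

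Building on \cite{Wa}, Shi and Wan \cite{SW} defined polynomials $P_n^{(\bullet)}(q^2,\uQ)$ and modules $\mathbb D(\lambda)$, and obtained the following result. The notation is explained in Sections \ref{sec:prelim} and \ref{sec:cyc}, and $\mathbb D(\lambda)$ is defined in \S\ref{sec:modules}.

\begin{thm}[{\cite[Theorem 1.1]{SW}}]\label{thm:main}
Let $\bullet\in\{\mathsf 0,\mathsf s,\mathsf{ss}\}$, $\uQ\in(\K^*)^m$ and $f=f^{(\bullet)}_{\uQ}$. If $P_n^{(\bullet)}(q^2,\uQ)\neq0$, then $\cH_n$ is split semisimple, and the $\mathbb D(\lambda)$ with $\lambda\in\Sh$ are its simple modules, each occurring once up to isomorphism. The type of $\mathbb D(\lambda)$ is $\mathtt M$ if $\sharp\mathcal D_\lambda$ is even, and $\mathtt Q$ if $\sharp\mathcal D_\lambda$ is odd.
\end{thm}

The proof in \cite{SW} verifies the defining relations on $\mathbb D(\lambda)$, the braid relation being the hardest. It then proves irreducibility, computes the endomorphisms, and compares dimensions using Robinson--Schensted identities. The theorem underlies the seminormal bases of \cite{LS1}. Its hypothesis was shown to be necessary in special cases by Chen and Wan \cite{CW} and by Shi \cite{Sh}. Recently Li and Shi \cite{LS2} proved in general that $P_n^{(\bullet)}\ne0$ is equivalent to semisimplicity. Their route passes through the Kang--Kashiwara--Tsuchioka isomorphism, and through a Frobenius form and a dimension formula for cyclotomic quiver Hecke superalgebras. We do not consider the converse here.

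Our proof rests on one observation, Proposition \ref{prop:key}. If $(a_1,\dots,a_{n-1})$ is a joint eigenvalue of the elements $X_k+X_k^{-1}$ in $\cH_{n-1}$, then every zero of
\[
f(z)\prod_{j=1}^{n-1}\omega(a_j,z+z^{-1})
\]
extends it to a joint eigenvalue in $\cH_n$. Here $\omega$ is the square of an intertwining element. For a tableau the product telescopes, and its zeros correspond to the addable boxes. So each standard tableau gives a non-zero idempotent of $\cH_n$. These idempotents account for the whole dimension of $\cH_n$, which gives its decomposition into simple superalgebras at once. Thus the verification of relations, the proof of irreducibility and the computation of endomorphisms all disappear. The counting identity comes from the degree of the same rational function. Beyond generalities on superalgebras, we quote only the basis theorems of \cite{BK} and the rank two identities for intertwiners. Both hold for all parameters, and both are also used in \cite{SW}.

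Several ideas are borrowed. The final comparison of dimensions is in the manner of \cite{AK,SW}. Playing $f(X_1)T_1\cdots T_{n-1}$ against a chain of intertwiners is a device of Kang and Kashiwara \cite{KK}; see \cite{KKO} for the super case. Statements akin to Proposition \ref{prop:key} are part of the crystal theory in \cite{BK} and of the bubble calculus in \cite{BSW}. The telescoped function is a version of Kerov's \cite{Ke}; see \cite{KOR} for strict partitions. The up and down operators are those of Stanley \cite{St} and Fomin \cite{Fo}. Our contribution is a direct proof of Proposition \ref{prop:key}, and the observation that it can replace the construction of the modules.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation. Section \ref{sec:cyc} introduces the algebras and the rational function, and interprets the condition $P_n^{(\bullet)}\neq0$. Theorem \ref{thm:main} is proved in Section \ref{sec:ss}, and its degenerate analogue in Section \ref{sec:deg}.

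Throughout, $\K$ is algebraically closed and $\operatorname{char}\K\ne2$. We fix $q\in\K^*$ with $q\neq\pm1$ and put $\epsilon=q-q^{-1}$. We also need $q+q^{-1}\neq0$, as does \cite{SW}, for the function $\qq$ below to be defined.

\section{Preliminaries}\label{sec:prelim}

\subsection{Superalgebras}\label{sec:super}
Modules and tensor products are taken in the super sense, and isomorphisms of modules may be odd. We use the following facts from \cite[Chapter 12]{Kl}. A finite dimensional simple superalgebra is either a matrix superalgebra $\mathcal M_{a,b}$ (type $\mathtt M$) or a queer superalgebra $\mathcal Q_a$ (type $\mathtt Q$). It is semisimple as an ungraded algebra, and it has a unique simple module, which has the same type. A tensor product of simple superalgebras is simple, and it has type $\mathtt Q$ exactly when an odd number of the factors do.

\subsection{Shapes and tableaux}\label{sec:comb}
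Fix $m\ge0$ and $\bullet\in\{\mathsf 0,\mathsf s,\mathsf{ss}\}$. There are $m$ \emph{ordinary} components, labelled $1,\dots,m$. In addition there is one \emph{shifted} component $0$ if $\bullet=\mathsf s$, and there are two shifted components $0_-,0_+$ if $\bullet=\mathsf{ss}$.

A \emph{box} is a triple $(i,j,l)$, where $l$ is a component, $i,j\ge1$, and $j\geq i$ if $l$ is shifted. Its \emph{content} is $j-i$. It is \emph{diagonal} if $l$ is shifted and $i=j$. Order the boxes by $(i,j,l)\le(i',j',l)$ if $i\le i'$ and $j\le j'$. A \emph{shape} is a finite lower set of boxes, that is, a partition in each ordinary component and a strict partition in each shifted one. Let $\Sh$ be the set of shapes of size $n$, and let $\mathcal D_\lambda$ be the set of diagonal boxes of $\lambda$.

Write $\Add(\mu)$ and $\Rem(\mu)$ for the sets of addable and removable boxes of $\mu$. No box lies strictly between an element of $\Add(\mu)$ and another element of $\Add(\mu)\cup\Rem(\mu)$. So two such boxes are either incomparable or \emph{adjacent}, that is, neighbours in a row or a column.

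A \emph{standard tableau} $\mt\in\Std(\lambda)$ is an order preserving bijection $\lambda\to\{1,\dots,n\}$. Let $\mt^\lambda$ be the one filled row by row, component by component. The group $\mathfrak S_n$ acts on the entries, and $s_k\mt$ is standard unless $k$ and $k+1$ occupy adjacent boxes.

\begin{lem}\label{lem:words}
If $\mt$ and $\tau\mt$ are standard and $\tau=s_{i_p}\cdots s_{i_1}$ is reduced, then every $s_{i_j}\cdots s_{i_1}\mt$ is standard.
\end{lem}

\begin{proof}
Along a reduced word, the entries of two given boxes change their relative order at most once. For comparable boxes the order is the same at both ends, so it never changes.
\end{proof}

\section{Cyclotomic Hecke-Clifford superalgebras and separation}\label{sec:cyc}

\subsection{The affine superalgebra and its intertwiners}
Let $\A_1$ be generated by an even invertible $X$ and an odd $C$, subject to $C^2=1$ and $CX=X^{-1}C$. Put $\A_n=\A_1^{\otimes n}$, with generators $X_k^{\pm1},C_k$ permuted by $\mathfrak S_n$. The elements $Y_k=X_k+X_k^{-1}$ are central in $\A_n$. For an $\A_n$-module $L$ and $\tau\in\mathfrak S_n$, the \emph{twist} $L^\tau=\{u^\tau\mid u\in L\}$ has the action $hu^\tau=(\tau^{-1}(h)u)^\tau$.

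The affine Hecke-Clifford superalgebra $\aH_n$ is generated by $\A_n$ and even elements $T_1,\dots,T_{n-1}$. The $T_i$ satisfy the braid relations, $T_i$ commutes with $X_j$ and $C_j$ for $j\ne i,i+1$, and
\begin{gather*}
T_i^2=\epsilon T_i+1,\qquad T_iC_i=C_{i+1}T_i,\\
T_iX_i=X_{i+1}T_i-\epsilon(X_{i+1}+C_iC_{i+1}X_i).
\end{gather*}
These relations imply
\begin{equation}\label{eq:straighten}
hT_i\in T_i\,s_i(h)+\A_n\qquad(h\in\A_n).
\end{equation}

\begin{lem}[{\cite[\S2]{BK}}]\label{lem:PBW}
The superalgebra $\aH_n$ is free as a left and as a right $\A_n$-module, with basis $\{T_w\mid w\in\mathfrak S_n\}$.
\end{lem}

Define
\begin{gather*}
\Xi_i=-\frac{\epsilon}{X_iX_{i+1}^{-1}-1}+\frac{\epsilon}{X_iX_{i+1}-1}\,C_iC_{i+1},\qquad \Phi_i=T_i-\Xi_i,\\
\omega(a,b)=1-\epsilon^2\,\frac{ab-4}{(a-b)^2}.
\end{gather*}
The denominators in $\Xi_i$ divide $Y_i-Y_{i+1}=X_i^{-1}(X_iX_{i+1}-1)(X_iX_{i+1}^{-1}-1)$.

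\begin{lem}[{\cite[\S3]{JN}, \cite[(4.11)--(4.15)]{BK}}]\label{lem:phi}
The element $(Y_i-Y_{i+1})^2$ is central in the subalgebra generated by $\A_n$ and $T_i$. After inverting it, one has
\[
\Phi_ih=s_i(h)\Phi_i\quad(h\in\A_n),\qquad \Phi_i^2=\omega(Y_i,Y_{i+1}).
\]
\end{lem}

The references state this for $(Y_i-Y_{i+1})^2\Phi_i$. The first identity restates the relations between $T_i$ and $\A_n$. Since $\Xi_i+s_i(\Xi_i)=\epsilon$, the quadratic relation then gives $\Phi_i^2=1+s_i(\Xi_i)\Xi_i$, which expands to $\omega(Y_i,Y_{i+1})$.

Let $M$ be a finite dimensional $\aH_n$-module, over $\K$ or an extension field. Write $M_\ba$ for the generalized eigenspace of $Y_1,\dots,Y_n$ with eigenvalues $\ba=(a_1,\dots,a_n)$. If $a_i\ne a_{i+1}$, then $\Xi_i$ and $\Phi_i$ are defined on $M_\ba$, and Lemma \ref{lem:phi} gives
\begin{equation}\label{eq:move}
\Xi_iM_\ba\subseteq M_\ba,\qquad \Phi_iM_\ba\subseteq M_{s_i\ba}.
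\end{equation}
If moreover $\omega(a_i,a_{i+1})\ne0$, then $\Phi_i\colon M_\ba\to M_{s_i\ba}$ is bijective.

\subsection{The cyclotomic quotient}
For $u\in\K^*$ put
\[
\qq(u)=2\,\frac{qu+(qu)^{-1}}{q+q^{-1}}.
\]
Then $\qq(\pm1)=\pm2$, and $\qq(u)=\qq(v)$ if and only if $u=v$ or $q^2uv=1$. The numbers $\qq(q^{2}u)$ and $\qq(q^{-2}u)$ have sum $(2+\epsilon^2)\qq(u)$ and product $\qq(u)^2+4\epsilon^2$. Hence
\begin{equation}\label{eq:factor}
\omega(\qq(u),b)=\frac{(b-\qq(q^2u))(b-\qq(q^{-2}u))}{(b-\qq(u))^2}.
\end{equation}

Fix $\uQ=(Q_1,\dots,Q_m)\in(\K^*)^m$, and set $Q_0=Q_{0_+}=1$ and $Q_{0_-}=-1$. Let $R=\K[z^{\pm1}]$ and $y=z+z^{-1}$. To a box $\alpha=(i,j,l)$ we attach
\[
\res\alpha=Q_lq^{2(j-i)},\qquad a_\alpha=\qq(\res\alpha),\qquad
p_\alpha(z)=\begin{cases}z-Q_l&\text{if $\alpha$ is diagonal,}\\ y-a_\alpha&\text{otherwise.}\end{cases}
\]
Every root $x$ of $p_\alpha$ satisfies $x+x^{-1}=a_\alpha$. Also $p_\alpha(z^{-1})\doteq p_\alpha(z)$, where $\doteq$ means equality up to a unit of $R$. The \emph{degree} of a rational function is its number of zeros minus its number of poles in $\K^*$. Thus $d_\alpha=\deg p_\alpha$ is $1$ for a diagonal box and $2$ otherwise. If $\mt$ has the entry $k$ in the box $\alpha_k$, we put $\wt(\mt)=(a_{\alpha_1},\dots,a_{\alpha_n})$.

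The three families of cyclotomic polynomials in \cite{SW} are all given by
\[
f=f^{(\bullet)}_{\uQ}=\prod_l p_{(1,1,l)},
\]
where $l$ runs over all components. Put $r=\deg f$ and $\cH_n=\aH_n/\aH_nf(X_1)\aH_n$, with $\cH_0=\aH_0=\K$. By \cite[Theorem 3.6]{BK}, $\dim\cH_n=2^nr^nn!$. We need only the inequality
\begin{equation}\label{eq:dim}
\dim\cH_n\le 2^nr^nn!.
\end{equation}

For a shape $\mu$, define
\[
W_\mu(z)=f(z)\prod_{\gamma\in\mu}\omega(a_\gamma,y).
\]

\begin{lem}\label{lem:kerov}
We have $W_\mu\doteq\prod_{\alpha\in\Add(\mu)}p_\alpha\big/\prod_{\beta\in\Rem(\mu)}p_\beta$. In particular,
\begin{equation}\label{eq:degree}
\sum_{\alpha\in\Add(\mu)}d_\alpha-\sum_{\beta\in\Rem(\mu)}d_\beta=r.
\end{equation}
\end{lem}

\begin{proof}
Both sides are products over the components, so fix a component $l$. Suppose it has $\ell$ rows, and let $c_i$ be the content of the last box of row $i$. Put $g_c=y-\qq(Q_lq^{2c})$. By \eqref{eq:factor}, a box of content $c$ contributes $g_{c-1}g_{c+1}/g_c^2$. So a row with contents $b,\dots,c$ contributes $(g_{b-1}/g_b)(g_{c+1}/g_c)$.

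If $l$ is ordinary, then $b=1-i$ in row $i$. If $l$ is shifted, then $b=0$ and $g_{-1}=g_0$. Including its factor of $f$, the component therefore contributes
\[
p\cdot\prod_{i=1}^{\ell}\frac{g_{c_i+1}}{g_{c_i}},\qquad\text{where }
p=\begin{cases}g_{-\ell}&\text{if $l$ is ordinary,}\\ z-Q_l&\text{if $l$ is shifted.}\end{cases}
\]
For $i<\ell$, row $i$ has no removable box exactly when row $i+1$ has no addable box. This happens when $c_i=c_{i+1}+1$, and then the two corresponding factors cancel. What remains is the stated formula, unless $l$ is shifted and $c_\ell=0$. In that case a diagonal box is removable, none is addable, and $p/g_0=z/(z-Q_l)$, as required.

Finally, \eqref{eq:degree} follows because each $\omega(a_\gamma,y)$ has degree zero.
\end{proof}

\subsection{Separate parameters}
Up to non-zero scalars, the factors of the polynomial $P_n^{(\bullet)}(q^2,\uQ)$ of \cite{SW} are the differences between the two sides below. So $P_n^{(\bullet)}(q^2,\uQ)\ne0$ means that, for all distinct ordinary components $l,l'$:
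\begin{itemize}
\item[(P1)] $q^{2t}\ne1$ for $1\le t\le n$, and also $q^{2t}\neq-1$ for these $t$ if $\bullet\ne\mathsf 0$;
\item[(P2)] $Q_l^2q^{2(t+1)}\ne1$ for $|t|\le n-2$;
\item[(P3)] $Q_l^2q^{4t}\ne1$ for $1-n\le t\le n$;
\item[(P4)] $Q_l\ne Q_{l'}q^{2t}$ and $Q_lQ_{l'}q^{2(t+1)}\ne1$ for $|t|\le n-1$.
\end{itemize}
The next lemma is a form of the separation property in \cite[\S3]{SW}, which we prove directly from these conditions.

\begin{lem}\label{lem:sep}
Suppose $P_n^{(\bullet)}(q^2,\uQ)\ne0$. Let $|\mu|<n$ and $\alpha\in\Add(\mu)$.
\begin{enumerate}
\item If $\alpha$ is not diagonal, then $a_\alpha\ne\pm2$.
\item We have $a_\alpha\neq a_\beta$ for every other box $\beta\in\Add(\mu)\cup\Rem(\mu)$.
\end{enumerate}
Hence every root of $p_\alpha$ is a simple zero of $W_\mu$.
\end{lem}

\begin{proof}
Let $\alpha=(i,j,l)$ have content $c$, so that $|c|\le n-1$.

(1) If $a_\alpha=\pm2$, then $Q_l^2q^{4t}=1$ for $t=c$ or $t=c+1$. This contradicts (P3) if $l$ is ordinary. It contradicts (P1) if $l$ is shifted, because then $c\ge1$.

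(2) Let $\beta=(i',j',l')$ have content $c'$. The shape $\mu\cup\{\alpha,\beta\}$ has at most $n+1$ boxes. We must exclude
\[
\text{(A)}\quad Q_lq^{2c}=Q_{l'}q^{2c'},\qquad\qquad\text{(B)}\quad Q_lQ_{l'}q^{2(c+c'+1)}=1.
\]

Suppose $l\ne l'$, so that $|c|+|c'|\le n-1$. If both components are ordinary, use (P4). If exactly one is, square (A) and (B) and use (P3). If neither is, each of (A) and (B) gives $q^{2t}=-1$ for some $0\le t\le n$, which is impossible by (P1) and $\operatorname{char}\K\neq2$.

Suppose $l=l'$. The boxes are adjacent or incomparable, and the contents in a component form an interval. So $0<|c-c'|\le n$, and (P1) excludes (A).

If the boxes are adjacent, then (B) reads $Q_l^2q^{4t}=1$ with $t=\max(c,c')$, which is excluded as in (1). If they are incomparable, they lie in different rows and different columns. For shifted $l$, their rows contain at least $c+1$ and $c'+1$ boxes. Thus $1\le c+c'+1\le n$, and (P1) excludes (B). For ordinary $l$, both $i+i'$ and $j+j'$ lie between $3$ and $n+1$. Thus $|c+c'|\le n-2$, and (P2) excludes (B).

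The last assertion follows from (1), (2) and Lemma \ref{lem:kerov}.
\end{proof}

\begin{cor}\label{cor:tab}
Suppose $P_n^{(\bullet)}(q^2,\uQ)\ne0$. Let $\mt$ be a standard tableau of size $n$, and let $\ba=\wt(\mt)$.
\begin{enumerate}
\item For $k\le n$, the values $a_1,\dots,a_k$ determine the boxes of $1,\dots,k$ in $\mt$.
\item For $k<n$ we have $a_k\ne a_{k+1}$, and the following are equivalent:
\begin{itemize}
\item[(a)] $s_k\mt$ is standard;
\item[(b)] $s_k\ba=\wt(\mathfrak u)$ for some standard tableau $\mathfrak u$;
\item[(c)] $\omega(a_k,a_{k+1})\ne0$.
\end{itemize}
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) and the inequality $a_k\ne a_{k+1}$ follow from Lemma \ref{lem:sep}(2). Clearly (a) implies (b). By \eqref{eq:factor}, $\omega$ vanishes on adjacent boxes, so (c) implies (a).

Assume (b). By (1), the entries $1,\dots,k-1$ fill the same shape $\mu$ in $\mt$ and in $\mathfrak u$. The boxes $\alpha$ and $\beta$ of $k$ in these two tableaux are distinct elements of $\Add(\mu)$, with $a_\alpha=a_k$ and $a_\beta=a_{k+1}$. By Lemma \ref{lem:sep}, a root of $p_\beta$ is a simple zero of both $W_\mu$ and $W_{\mu\cup\{\alpha\}}$. So their quotient $\omega(a_k,y)$ does not vanish there, which is (c).
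\end{proof}

\section{Semisimplicity in the non-degenerate case}\label{sec:ss}

\subsection{Extending weights}
In this subsection the parameters are arbitrary. The images of $Y_1,\dots,Y_n$ generate a finite dimensional commutative subalgebra of $\cH_n$. Call $\ba\in\K^n$ a \emph{weight of $\cH_n$} if it is a point of the spectrum of this subalgebra. This means that $G(\ba)=0$ for every polynomial $G$ such that $G(Y_1,\dots,Y_n)=0$ in $\cH_n$.

A weight $\ba$ determines a non-zero idempotent $e_\ba$ of the subalgebra, and $e_\ba M=M_\ba$ for every finite dimensional $\cH_n$-module $M$. In particular, the regular module contains a joint eigenvector with eigenvalues $\ba$. The empty sequence is a weight of $\cH_0$.

\begin{prop}\label{prop:key}
Let $\ba=(a_1,\dots,a_{n-1})$ be a weight of $\cH_{n-1}$, and let $x\in\K^*$ be a zero of the rational function
\[
W(z)=f(z)\prod_{j=1}^{n-1}\omega(a_j,y).
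\]
Then $(\ba,x+x^{-1})$ is a weight of $\cH_n$.
\end{prop}

\begin{proof}
\emph{Step 1: an induced module depending on $z$.}
Let $B\subseteq\aH_n$ be generated by $\A_n$ and $T_2,\dots,T_{n-1}$. By Lemma \ref{lem:PBW}, $B\cong\A_1\otimes\aH_{n-1}$ and
\begin{equation}\label{eq:cosets}
\aH_n=\bigoplus_{k=1}^nT_{k-1}\cdots T_1B=\bigoplus_{k=1}^nB\,T_1\cdots T_{k-1}.
\end{equation}
Regard $N=\A_1\otimes\cH_{n-1}$ as a left $B$-module, and let $z$ act on it by right multiplication by $X_1$. Then $N$ is free of finite rank over $R$. On $N$ we have $Y_1=y$ and, if $n>1$, $f(X_2)=0$. The operators $Y_2,\dots,Y_n$ are algebraic over $\K$. Put
\[
\Lambda=\aH_n\otimes_BN,\qquad V=\Lambda\otimes_R\K(z),\qquad V_1=N\otimes_R\K(z),
\]
and let $U_k=\bigoplus_{j\le k}T_{j-1}\cdots T_1V_1$. Thus $U_0=0$ and $U_n=V$.

Move an element of $\A_n$ to the right through $T_{k-1}\cdots T_1$ using \eqref{eq:straighten}. If a term has lost some factors and $T_j$ is the rightmost of them, then it lies in $T_{j-1}\cdots T_1B$. So the $U_k$ are $\A_n$-submodules, and $U_k/U_{k-1}$ is the twist of $V_1$ by $s_{k-1}\cdots s_1$. On this quotient $Y_k=y$, the other $Y_j$ have their eigenvalues in $\K$, and $f(X_1)=0$ if $k>1$. Since $y\notin\K$, the filtration splits:
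\[
U_k=V_1\oplus\dots\oplus V_k,\qquad V_k=\ker(Y_k-y)\cong U_k/U_{k-1}.
\]
If $k\ne j,j+1$, then $T_j$ commutes with $Y_k$ and so preserves $V_k$. On $V_j\oplus V_{j+1}$ we have $T_j=\Xi_j+\Phi_j$. By \eqref{eq:move}, $\Xi_j$ preserves these two summands and $\Phi_j$ maps each into the other.

\emph{Step 2: a test vector.}
Choose a joint eigenvector $v_0\in\cH_{n-1}$ with eigenvalues $\ba$. Put $v=1\otimes v_0\in N$ and
\[
\xi=\Phi_{n-1}\cdots\Phi_1v\in V_n.
\]
Then $\xi$ is a joint eigenvector of $Y_1,\dots,Y_n$ with eigenvalues $(\ba,y)$. By Step 1, it is the $V_n$-component of $T_{n-1}\cdots T_1v$, so
\begin{equation}\label{eq:leading}
\xi\equiv T_{n-1}\cdots T_1v\pmod{U_{n-1}}.
\end{equation}
Likewise, the $V_1$-component of $T_1\cdots T_{k-1}\xi$ is zero for $k<n$. For $k=n$ it is $\Phi_1\cdots\Phi_{n-1}\xi$, which equals $\prod_j\omega(a_j,y)\,v$ by Lemma \ref{lem:phi}. As $f(X_1)$ kills $V_2,\dots,V_n$ and $X_1v=zv$, we obtain
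\begin{equation}\label{eq:test}
f(X_1)\,T_1\cdots T_{k-1}\,\xi=\begin{cases}0&\text{if }k<n,\\ W(z)\,v&\text{if }k=n.\end{cases}
\end{equation}

\emph{Step 3: applying the cyclotomic ideal.}
Since $f(z^{-1})\doteq f(z)$, we have $f(X_1)B\subseteq Bf(X_1)$. By \eqref{eq:cosets}, the ideal $I=\aH_nf(X_1)\aH_n$ is therefore equal to $\sum_k\aH_nf(X_1)T_1\cdots T_{k-1}$. Now \eqref{eq:test} gives
\[
I\xi\subseteq W(z)\Lambda.
\]
Let $G$ be a polynomial with $G(Y_1,\dots,Y_n)\in I$. Then $G(\ba,y)\,\xi\in W(z)\Lambda$. Comparing coefficients of $T_{n-1}\cdots T_1$ by means of \eqref{eq:leading}, we find $G(\ba,y)\,v\in W(z)N$. But $v$ belongs to an $R$-basis of $N$, so $G(\ba,y)\in W(z)R$. Setting $z=x$ gives $G(\ba,x+x^{-1})=0$.
\end{proof}

\subsection{Comparing dimensions}
\emph{For the rest of this section, assume $P_n^{(\bullet)}(q^2,\uQ)\ne0$.}

\begin{lem}\label{lem:count}
We have $\displaystyle\sum_{\lambda\in\Sh}2^{\,n-\sharp\mathcal D_\lambda}\,|\Std(\lambda)|^2=r^nn!$.
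\end{lem}

\begin{proof}
On the free abelian group spanned by all shapes, define
\[
\mathsf U\mu=\sum_{\alpha\in\Add(\mu)}d_\alpha\cdot(\mu\cup\{\alpha\}),\qquad
\mathsf D\mu=\sum_{\beta\in\Rem(\mu)}(\mu\setminus\{\beta\}).
\]
A shape $\nu\ne\mu$ has the same coefficient in $\mathsf{DU}\mu$ and in $\mathsf{UD}\mu$, because $\mu\cup\nu$ and $\mu\cap\nu$ are both shapes. So $\mathsf{DU}-\mathsf{UD}=r$ by \eqref{eq:degree}. It follows that $\mathsf D^n\mathsf U^n\emptyset=r^nn!\cdot\emptyset$. Expanding the left side gives the stated sum, since $\prod_{\alpha\in\lambda}d_\alpha=2^{n-\sharp\mathcal D_\lambda}$.
\end{proof}

Let $\mt\in\Std(\lambda)$ have the entry $k$ in the box $\alpha_k$, and put
\[
\A_\mt=\A_1/(p_{\alpha_1}(X))\otimes\dots\otimes\A_1/(p_{\alpha_n}(X)).
\]
The factor of a diagonal box is generated by $C$, so it is $\mathcal Q_1$. For any other box, $p_\alpha$ has two distinct roots by Lemma \ref{lem:sep}(1). The element $C$ exchanges the two eigenspaces of $X$, so the factor is $\mathcal M_{1,1}$. Thus $\A_\mt$ is a simple superalgebra of dimension $2^{2n-\sharp\mathcal D_\lambda}$, and it has type $\mathtt Q$ exactly when $\sharp\mathcal D_\lambda$ is odd. Its simple module is the one denoted by $\mathbb L(\res(\mt))$ in \cite{SW}.

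\begin{thm}\label{thm:wedderburn}
There is an isomorphism of superalgebras
\[
\cH_n\cong\prod_{\lambda\in\Sh}\Mat_{|\Std(\lambda)|}(\A_{\mt^\lambda}).
\]
The diagonal matrix units are the idempotents $e_\mt=e_{\wt(\mt)}$, and $e_\mt\cH_ne_\mt=\A_ne_\mt\cong\A_\mt$.
\end{thm}

\begin{proof}
Let $\mt$ be a standard tableau of size $n$, with the entry $k$ in the box $\alpha_k$. By Lemma \ref{lem:sep}, a root of $p_{\alpha_k}$ is a zero of $W_\mu$, where $\mu=\{\alpha_1,\dots,\alpha_{k-1}\}$. Applying Proposition \ref{prop:key} for $k=1,\dots,n$ shows that $\wt(\mt)$ is a weight of $\cH_n$. So $e_\mt\neq0$. These idempotents are pairwise orthogonal by Corollary \ref{cor:tab}(1).

In the non-zero superalgebra $\A_ne_\mt$, the elements $p_{\alpha_k}(X_k)e_\mt$ are nilpotent, and they commute with the generators up to units. Hence they generate a nilpotent ideal. The quotient by this ideal is a non-zero quotient of the simple superalgebra $\A_\mt$. Therefore
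\begin{equation}\label{eq:corner}
\dim e_\mt\cH_ne_\mt\ \ge\ \dim\A_ne_\mt\ \ge\ \dim\A_\mt .
\end{equation}

If $s_k\mt$ is standard, then $\Phi_k$ is an even isomorphism of right modules $e_\mt\cH_n\to e_{s_k\mt}\cH_n$, by Corollary \ref{cor:tab}(2). By Lemma \ref{lem:words}, the modules $e_\mt\cH_n$ with $\mt\in\Std(\lambda)$ are thus all isomorphic. Putting $e_\lambda=\sum_{\mt\in\Std(\lambda)}e_\mt$, we get
\[
e_\lambda\cH_ne_\lambda\cong\Mat_{|\Std(\lambda)|}(e_{\mt}\cH_ne_{\mt})\qquad\text{for any }\mt\in\Std(\lambda).
\]
Now \eqref{eq:dim}, \eqref{eq:corner} and Lemma \ref{lem:count} give
\[
2^nr^nn!\ge\dim\cH_n\ge\sum_\lambda\dim e_\lambda\cH_ne_\lambda\ge\sum_\lambda2^{2n-\sharp\mathcal D_\lambda}|\Std(\lambda)|^2=2^nr^nn!.
\]
So equality holds throughout. Hence $\cH_n=\bigoplus_\lambda e_\lambda\cH_ne_\lambda$, and both inequalities in \eqref{eq:corner} are equalities.
\end{proof}

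\subsection{The simple modules}\label{sec:modules}
We recall the definition of $\mathbb D(\lambda)$ from \cite[Theorem 4.5]{SW}. Fix a square root $\sqrt a$ of each $a\in\K$. Let $L=\mathbb L(\res(\mt^\lambda))$, and let $P(\lambda)$ be the set of $\tau\in\mathfrak S_n$ such that $\tau\mt^\lambda$ is standard. As an $\A_n$-module,
\[
\mathbb D(\lambda)=\bigoplus_{\tau\in P(\lambda)}L^\tau .
\]
On each summand the $Y_k$ act as scalars, and hence so does $\Omega_i=\sqrt{\omega(Y_i,Y_{i+1})}$. For $u\in L$ one sets
\begin{equation}\label{eq:action}
T_iu^\tau=\begin{cases}\Xi_iu^\tau+\Omega_iu^{s_i\tau}&\text{if }s_i\tau\in P(\lambda),\\ \Xi_iu^\tau&\text{otherwise.}\end{cases}
\end{equation}
In \cite{SW}, the set $P(\lambda)$ and the two cases are described in terms of admissible transpositions. The descriptions agree by Lemma \ref{lem:words} and Corollary \ref{cor:tab}(2). We do not assume that \eqref{eq:action} defines a module; this is part of what we now prove.

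\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:wedderburn} and \S\ref{sec:super}, $\cH_n$ is split semisimple and has exactly one simple module $E$ for each $\lambda\in\Sh$. The type of $E$ is that of $\A_{\mt^\lambda}$, so it is given by the parity of $\sharp\mathcal D_\lambda$. Moreover $E=\bigoplus_{\mt\in\Std(\lambda)}e_\mt E$, the $Y_k$ act as scalars on each summand, and we may identify $e_{\mt^\lambda}E$ with $L$. It remains to identify $E$ with $\mathbb D(\lambda)$.

By \eqref{eq:move} and Corollary \ref{cor:tab}(2), $T_i=\Xi_i+\Phi_i$ on each $e_\mt E$. Here $\Phi_i$ is a bijection onto $e_{s_i\mt}E$ if $s_i\mt$ is standard, and is zero otherwise. For $u\in L$ and a reduced word $\tau=s_{i_p}\cdots s_{i_1}\in P(\lambda)$, Lemma \ref{lem:words} allows us to define
\[
u^\tau=(\Omega_{i_p}^{-1}\Phi_{i_p})\cdots(\Omega_{i_1}^{-1}\Phi_{i_1})\,u\in e_{\tau\mt^\lambda}E.
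\]
This does not depend on the reduced word. Indeed, the scalars $\Omega$ that occur are the numbers $\sqrt{\omega(a_\alpha,a_\beta)}$, one for each pair of boxes whose entries $\tau$ puts in the opposite order. Also $\Phi_{i_p}\cdots\Phi_{i_1}u=e_{\tau\mt^\lambda}T_\tau u$, because every other non-zero term in the expansion of $T_\tau u$ lies in some $e_{\sigma\mt^\lambda}E$ with $\sigma$ shorter than $\tau$.

By Lemma \ref{lem:phi}, the vectors $u^\tau$ identify $e_{\tau\mt^\lambda}E$ with the twist $L^\tau$. If $s_i\tau\in P(\lambda)$, then $\Phi_iu^\tau=\Omega_iu^{s_i\tau}$. This holds by definition when $s_i\tau$ is longer than $\tau$, and it follows from $\Phi_i^2=\Omega_i^2$ when it is shorter. So $T_i$ acts on $E$ by \eqref{eq:action}. Thus $\mathbb D(\lambda)$ is an $\cH_n$-module, isomorphic to $E$.
\end{proof}

\begin{rem}
A direct check of the braid relation has to treat separately the tableaux with $a_k=a_{k+2}$. These are not confined to the shifted components. Take $\bullet=\mathsf 0$, $m=1$, $n=3$ and $Q_1=q^{-3}$, with $q$ not a root of unity. Then (P1)--(P4) hold, and the one-row tableau has $a_1=\qq(q^{-3})=\qq(q)=a_3$. This configuration is not among those listed in Case I of the proof of \cite[Theorem 4.5]{SW}. The argument above covers it without a case distinction.
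\end{rem}

\section{The degenerate case}\label{sec:deg}

The affine Sergeev superalgebra \cite{Na} is obtained by changing the relations of Section \ref{sec:cyc} as follows. The generator $X$ of $\A_1$ is no longer invertible, and $CX=-XC$. The relations $T_i^2=1$ and $T_iX_i=X_{i+1}T_i-1-C_iC_{i+1}$ replace the two that involve $\epsilon$.

Let $\bullet\in\{\mathsf 0,\mathsf s\}$, $\uQ\in\K^m$ and $Q_0=0$. Put
\begin{gather*}
R=\K[z],\quad y=z^2,\quad Y_k=X_k^2,\quad \qq(u)=u(u+1),\quad \res(i,j,l)=Q_l+j-i,\\
\Xi_i=-\frac1{X_i-X_{i+1}}-C_iC_{i+1}\frac1{X_i+X_{i+1}},\qquad \omega(a,b)=1-\frac{2(a+b)}{(a-b)^2}.
\end{gather*}
With these data, define $p_\alpha$, $f$, $\cH_n$ and $\mathbb D(\lambda)$ as before. Then $\cH_n$ is the cyclotomic Sergeev superalgebra. The condition $P_n^{(\bullet)}(1,\uQ)\neq0$ of \cite[\S5]{SW} is the additive form of (P1)--(P4). It says that $n!\ne0$ in $\K$ and that, for distinct ordinary $l,l'$,
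\begin{gather*}
2Q_l+t+1\ne0\quad(|t|\le n-2),\qquad Q_l+t\ne0\quad(1-n\le t\le n),\\
(Q_l-Q_{l'}+t)(Q_l+Q_{l'}+t+1)\ne0\quad(|t|\le n-1).
\end{gather*}

\begin{thm}[{\cite[\S5]{SW}}]
If $P_n^{(\bullet)}(1,\uQ)\ne0$, then the conclusions of Theorems \ref{thm:main} and \ref{thm:wedderburn} hold for the cyclotomic Sergeev superalgebra.
\end{thm}

\begin{proof}
Lemma \ref{lem:PBW} and \eqref{eq:dim} hold by \cite[\S\S2-k, 3-e]{BK}, and Lemma \ref{lem:phi} holds by \cite[\S3]{Na}. Formula \eqref{eq:factor} holds with $u\pm1$ in place of $q^{\pm2}u$. We have $\qq(u)=\qq(v)$ if and only if $u=v$ or $u+v+1=0$. In the shifted component $g_{-1}=g_0=z^2$ and $p_{(i,i,0)}=z$. Finally, $p_\alpha(-z)=\pm p_\alpha(z)$ for every box $\alpha$.

These are the counterparts of all the special facts used in Sections \ref{sec:cyc} and \ref{sec:ss}. The proofs there apply once residues are written additively, zeros and poles are counted in $\K$, the number $x+x^{-1}$ is replaced by $x^2$, and the exceptional values $\pm2$ are replaced by $0$.
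\end{proof}

\end{document}
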